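# On the possibility of testing the Dvali–Gabadadze–Porrati gravity model by ranging to the outer planets

Claude

*Autonomous unpublished manuscript*

## Abstract

The braneworld model of Dvali, Gabadadze and Porrati (DGP) adds to the solar attraction a radial acceleration proportional to $r^{-1/2}$, whose strength is set by the crossover scale $r_0$. Iorio and Giudice found the outer planets unsuitable for detecting it. Battat, Stubbs and Chandler later argued that interplanetary ranges sense it only through the square of the mutual inclination. We determine the part of the signal that survives a readjustment of all orbital elements and of the solar mass, and reach different conclusions. For incommensurable mean motions, ranging is blind to the force only if both orbits are circular and coplanar. For $r_0=5$ Gpc the Earth–Mars signal can be reduced to a non-growing 0.24 m, but the signals on Mars and Saturn cannot be removed together. To leading order, any fit which omits the force leaves rms residuals obeying $5\,{\rm Gpc}/r_0\le R_M/2.6\,{\rm m}+R_S/9.8\,{\rm m}$, for twenty years of Mars ranging and the Cassini arc. The Saturn signal is a thousand times the inclination effect. With published residuals this gives $r_0\gtrsim9$ Gpc if the minor-body belts are correctly modelled, and $r_0\gtrsim1$ Gpc with wide allowances for their masses. The dedicated fit of Battat et al. gave $0.13$ Gpc.

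## 1 Introduction

In the DGP model [1], matter is confined to a brane and gravity becomes five-dimensional beyond a distance $r_0$. For $r_0\approx5$ Gpc one of its two cosmological branches accelerates without dark energy. Near a star, general relativity is recovered up to a small correction which depends on the same $r_0$ [2, 3]. A correction of the same form occurs for the cubic Galileon [4]. We treat both of its signs.

### 1.1 Local orbital effects

With $\mu=GM_\odot$, the extra acceleration is

$$
\mathbf a_{\rm DGP}=\kappa\sqrt{\frac{\mu}{r}}\;\hat{\mathbf r},\qquad \kappa=\pm\frac{c}{2r_0}. \tag{1}
$$

The upper sign refers to the self-accelerated branch. For $r_0=5$ Gpc, $|\kappa|=\kappa_5=9.72\times10^{-19}\ {\rm s^{-1}}$.

Consider a nearly circular orbit of mean radius $a$, and let $n=\sqrt{\mu/a^3}$. Under a small outward acceleration $f(r)$, the squared angular and radial frequencies are $n^2-f/a$ and $n^2-3f/a-f'$. The mean longitude and the perihelion therefore advance at the rates

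$$
\dot\lambda=n-\frac{f}{2na},\qquad \dot\varpi=\frac{2f/a+f'}{2n}. \tag{2}
$$

For eq. (1) these become

$$
\dot\lambda=n-\frac{\kappa}{2},\qquad\dot\varpi=\frac{3\kappa}{4}. \tag{3}
$$

The second is the Lue–Starkman precession [3]. The first is Iorio's drift in longitude [5], referred to the mean radius instead of the osculating semimajor axis.

### 1.2 Problems of the existing tests

Iorio and Giudice [6] compared these rates with the errors of the orbital elements and with optical residuals. They concluded that the outer planets are out of reach and that the Cassini arc is too short. They expected the inner planets to remain the better laboratory.

Battat, Stubbs and Chandler [7] observed that a precession shared by all planets resembles a rotation of the reference frame, which ranges cannot detect. They described the DGP effect as a rotation of each orbit in its own plane. This leaves a signal proportional to $\sin^2I$, where $I$ is the mutual inclination, and no signal for coplanar orbits. Their fit, the only dedicated one known to us, gave $r_0>0.13$ Gpc. However, the two shifts in eq. (3) are unequal, so no rotation removes both.

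Iorio [8] obtained a nominally stronger limit, equivalent to $r_0\gtrsim13$ Gpc, from the supplementary precession fitted for Mars. That comparison does not account for the force acting on all planets at once. Fienga and Minazzoli [9] give general reasons for caution with such conversions.

Range signals of modified gravity were simulated in [10], and with refitted initial conditions for other theories in [11]. A dedicated probe was proposed in [12].

### 1.3 Aim of the paper

We ask how much of the DGP signal must remain in the ranges after the best possible fit without it. We give an exact criterion for the signal to vanish, and upper and lower bounds on its size in closed form.

We borrow the harmonic analysis of ranges from Williams and Standish [13], and the use of Kepler's third law as a test of gravity from Talmadge et al. [14]. The DGP change of orbital periods was computed in [15]. All numbers below follow from the formulas given and from published results. No tracking data have been refitted.

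## 2 Can ranging to the outer planets reveal the DGP force?

Suppose that the planets obey eq. (1), and that their ranges from the Earth are fitted without it. The fit may choose $\mu$ and the six initial conditions of every planet freely. The symbol $\Delta$ denotes a true value minus its fitted value, and $\delta\rho$ is the resulting error in the range $\rho$. We work to first order in $\kappa$ and in the $\Delta$'s. Equation (3) gives

$$
\Delta\dot\lambda_j=n_j\left(\frac{\Delta\mu}{2\mu}-\frac32\frac{\Delta a_j}{a_j}\right)-\frac\kappa2,\qquad \Delta\dot\varpi_j=\frac{3\kappa}4. \tag{4}
$$

The planets are treated as test bodies. Mutual and relativistic perturbations are common to the true and fitted motions, and cancel at this order. The finite-mass correction to eq. (1) is about one per cent for Jupiter [16].

### 2.1 When ranging is blind

**Result 1.** *Let two bodies move on Keplerian ellipses with irrational $n_1/n_2$ and with $I<90^\circ$. A fit with $\delta\rho=0$ on some interval of time exists if and only if $e_1=e_2=I=0$.*

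No expansion in $e$ or $I$ is made here.

*Proof.* For circular coplanar orbits, fit the true radii and the true $\mu$. By eq. (4) both longitudes drift by $-\kappa t/2$, and the distance is unchanged.

Conversely, suppose that $\delta\rho=0$ on an interval. In a central field each motion is planar, and is a periodic motion combined with a uniform rotation. Its variation therefore has the form

$$\delta\mathbf r_j=t\,\mathbf X_j(\ell_j)+\mathbf Y_j(\ell_j),$$

where $\mathbf X_j$ and $\mathbf Y_j$ are analytic and periodic in the mean anomaly $\ell_j$. The component normal to the orbit comes from a fixed tilt, so it is linear in $\mathbf r_j$.

By analyticity, $(\mathbf r_1-\mathbf r_2)\cdot(\delta\mathbf r_1-\delta\mathbf r_2)=0$ for all $t$. The pair $(\ell_1,\ell_2)$ is dense in the torus at arbitrarily late times. Hence, for both $\mathbf Z=\mathbf X$ and $\mathbf Z=\mathbf Y$,

$$(\mathbf r_1-\mathbf r_2)\cdot(\mathbf Z_1-\mathbf Z_2)=0\quad\text{for all }\ell_1,\ell_2 .$$

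This is a flexing condition of the kind studied for bipartite frameworks [17]. Differentiating once in each anomaly gives

$$\mathbf Z_1'\cdot\mathbf r_2'+\mathbf r_1'\cdot\mathbf Z_2'=0 .$$

Fix two values of $\ell_2$ at which the vectors $\mathbf r_2'$ are independent. Then the projection of $\mathbf Z_1'$ on the second orbital plane is a constant linear function of $\mathbf r_1'$. So is its component normal to the first plane. Since the planes are not perpendicular, these data determine $\mathbf Z_1'$. Thus $\mathbf X_1$ and $\mathbf Y_1$ are affine functions of $\mathbf r_1$.

Insert this into the variational equation of the first body,

$$
\delta\ddot{\mathbf r}+\frac{\mu\,\delta\mathbf r}{r^3}-\frac{3\mu(\mathbf r\cdot\delta\mathbf r)\,\mathbf r}{r^5}+\frac{\Delta\mu\,\mathbf r}{r^3}=\kappa\sqrt\mu\,\frac{\mathbf r}{r^{3/2}} .
$$

The left side is of degree one in $t$, with coefficients rational in $\zeta=\exp(iE)$, where $E$ is the eccentric anomaly. The coefficient of $t$ vanishes because the right side is periodic. Taking the scalar product with $\mathbf r$ then shows that $\sqrt r$ is rational in $\zeta$. But for $0<e_1<1$ the function $r=a_1[1-e_1(\zeta+\zeta^{-1})/2]$ has simple zeros, so it is not the square of a rational function. Hence $e_1=0$, and likewise $e_2=0$.

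It remains to exclude circular orbits with $I>0$. With longitudes counted from the mutual node,

$$
\rho^2=a_1^2+a_2^2-2a_1a_2\left[\cos^2\tfrac I2\cos(\lambda_1-\lambda_2)+\sin^2\tfrac I2\cos(\lambda_1+\lambda_2)\right].
$$

Varying the eccentricities adds only the frequencies $n_1$, $n_2$, $2n_1\pm n_2$ and $n_1\pm2n_2$, which differ from those displayed. The variation of each of the three displayed terms must therefore vanish.

The phases give $\Delta\dot\lambda_1=\Delta\dot\lambda_2=0$. The amplitudes give $\Delta(a_1^2+a_2^2)=\Delta(a_1a_2)=0$, so $\Delta a_1=\Delta a_2=0$. Equation (4) then requires $n_1\Delta\mu/\mu=n_2\Delta\mu/\mu=\kappa$, which is impossible. ∎

Coplanar ranging can therefore detect the DGP force, provided that one orbit is eccentric.

### 2.2 What the ranges measure

We now expand in $e$ and $I$. Put $p_j=a_je_j\exp(i\varpi_j)$. The complex position of a planet in its orbital plane is

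$$a_je^{i\lambda_j}+\tfrac12\bar p_je^{2i\lambda_j}-\tfrac32p_j .$$

Let $j$ be a planet beyond the Earth, with $D=\lambda_E-\lambda_j$ and mutual node $N$. Then

$$
\begin{aligned}
\frac{\rho^2}{2}={}&\frac{a_E^2+a_j^2}{2}-a_Ea_j\cos D+a_Ea_j\sin^2\tfrac I2\,\big[\cos D-\cos(\lambda_E+\lambda_j-2N)\big]\\
&+\frac{a_E}{2}\,{\rm Re}\big[(3\bar p_j-2\bar p_E)e^{i\lambda_E}-p_je^{i(\lambda_E-2\lambda_j)}\big]\\
&+\frac{a_j}{2}\,{\rm Re}\big[(3\bar p_E-2\bar p_j)e^{i\lambda_j}-\bar p_Ee^{i(2\lambda_E-\lambda_j)}\big].
\end{aligned} \tag{5}
$$

Write $g=\rho\,\delta\rho$ for the variation of this expression. Ranges are invariant under rotations, so we may use the frame in which $\Delta\lambda_E=0$. Define

$$w=\Delta\dot\lambda_E-\tfrac34\kappa,\qquad\sigma_j=\Delta\dot\lambda_j-\Delta\dot\lambda_E .$$

In this frame

$$
\Delta\lambda_j={\rm const}+\sigma_jt,\qquad\Delta p_j=b_j-iwt\,p_j, \tag{6}
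$$

with arbitrary complex constants $b_j$. The second relation also holds for the Earth. With $\alpha_j=a_E/a_j$, set

$$
U_j=\frac{a_E\Delta a_E+a_j\Delta a_j}{a_E^2+a_j^2},\qquad
H_j=\frac32U_j+\frac{\sigma_j}{(1+\alpha_j^2)n_j},\qquad
\Theta_j=\frac{\alpha_j^2/n_E+1/n_j}{1+\alpha_j^2}.
$$

Equation (4) can be rewritten as

$$
\frac32\frac{\Delta a_j}{a_j}=\frac{\Delta\mu}{2\mu}-\frac{w+\frac54\kappa+\sigma_j}{n_j},\qquad\sigma_E=0. \tag{7}
$$

Its weighted mean over the Earth and planet $j$ is $H_j=\Delta\mu/2\mu-(w+\frac54\kappa)\Theta_j$. Subtracting this relation for an outer planet $P$ from the same relation for Mars eliminates the solar mass:

$$
\frac54\kappa=\frac{H_M-H_P}{\Theta_P-\Theta_M}-w . \tag{8}
$$

Every error on the right is visible in the ranges. The quantity $U_j$ is the constant term of $g$, up to a factor, while $\sigma_j$ and $w$ are drifts of its phases. The relevant rate is $5c/8r_0$, the difference between the two shifts in eq. (3).

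Below, $\langle\cdot\rangle$ is the uniform average over an arc $|t|\le T/2$, and $R=\langle\delta\rho^2\rangle^{1/2}$. Results 2 and 3 hold to leading order in two respects:

- We drop terms of relative order $e$ and $I^2$. Tilts of the orbital planes are kept, since a fit can make them large even when $I$ is small.
- We drop products of different harmonics of $D$. Their envelopes are slow functions from a finite-dimensional family. One integration by parts shows that they are of relative order $1/\omega_0T$, where $\omega_0$ is their lowest frequency. For the arcs considered, $\omega_0T$ lies between about 30 and 70.

We therefore expect the numerical coefficients to be accurate to about ten per cent.

### 2.3 How much of the signal a fit can absorb

**Result 2.** *There is a fit whose Earth–Mars residual does not grow with time and has*

$$
R_M=\frac56|\kappa|\,a_E\left(\frac1{n_M}-\frac1{n_E}\right)\sqrt{\frac{1-\alpha_M^2}{2(1+\alpha_M^2)}}=0.24\ {\rm m}\times\frac{5\ {\rm Gpc}}{r_0}. \tag{9}
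$$

*For an outer planet on a circular orbit, the same fit can be extended so that*

$$
R_P\simeq\frac54|\kappa|\,(1-n_P\Theta_M)\,\frac{a_ET_P}{\sqrt{24}} . \tag{10}
$$

*Derivation.* Take $w=\sigma_M=0$ and $b_j=0$, with no tilts or phase offsets. Choose $\Delta\mu$ so that $U_M=0$. Put $u_j=\Delta a_j/a_j$. Equation (7) and the condition $U_M=0$ give

$$u_E-u_M=\frac56\kappa\left(\frac1{n_M}-\frac1{n_E}\right),\qquad u_E+u_M=\frac{1-\alpha_M^2}{1+\alpha_M^2}\,(u_E-u_M).$$

What remains of eq. (5) is $g=-a_Ea_M(u_E+u_M)\cos D$. For $\rho^2=a^2(1+\alpha^2-2\alpha\cos D)$ one has

$$
\left\langle\frac{a^2\cos^2D}{\rho^2}\right\rangle=\frac{1+\alpha^2}{2(1-\alpha^2)},\qquad\left\langle\frac{a^2\sin^2D}{\rho^2}\right\rangle=\frac12 .
$$

The first average gives eq. (9).

For the outer planet choose $\Delta a_P=0$. Since $H_M=0$, we have $\Delta\mu/2\mu=\frac54\kappa\Theta_M$, and eq. (7) gives $\sigma_P=-\frac54\kappa(1-n_P\Theta_M)$. Then $g=-a_Ea_P\sigma_Pt\sin D$, and the second average gives eq. (10). We have omitted the contribution of $\Delta a_E$, which adds 0.3 m in quadrature for $r_0=5$ Gpc. ∎

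For the same $r_0$, the neglected secular terms in the Mars range reach a few centimetres in twenty years. The Lue–Starkman rotation of the orbit of Mars amounts to about 100 m in that time, and the fit hides almost all of it. A limit of 13 Gpc from Mars alone would require recognizing a non-growing pattern of 9 cm.

### 2.4 The signal which no fit can absorb

For the outer planet, write $a$, $n$ and $\alpha$ without a subscript. Let $\theta=nT_P/2$ be half the angle that it covers during the arc, and define

$$
s_k=\frac{\sin k\theta}{k\theta},\qquad t_k=\frac{s_k-\cos k\theta}{k},\qquad\Lambda=\frac{t_2}{1-s_2^2},
$$

$$
v=\frac{\theta^2}3-\Lambda t_2,\qquad v_c=\frac{1+s_2}2-s_1^2,
$$

$$
\beta_+=\frac{t_1-\Lambda s_1(1-s_2)}{v},\qquad\beta_-=-\frac{t_1+\Lambda(s_3-s_1s_2)}{v},\qquad\gamma=\frac{3\beta_+-\beta_-}2,
$$

$$
V=\frac94+\frac{2}{\alpha^2v}+\frac{(\gamma-\frac32s_1)^2}{v_c}+8\left(\tfrac32\gamma-\beta_+\right)^2 . \tag{11}
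$$

For Mars, let $Q=3p_M-2p_E$ and $T_*=2\pi/(2n_M-n_E)=15.8$ yr.

**Result 3.** *Let Mars be ranged for a time $T_M\ge T_*$, and the outer planet for a time $T_P$. To leading order, every fit satisfies*

$$
\frac54|\kappa|\le C_MR_M+C_PR_P, \tag{12}
$$

*where*

$$
C_M=\frac{4\sqrt6\,\sqrt{1+\alpha_M^{-2}}}{|Q|\,T_M}+\frac{3\sqrt{T_M/T_*}}{2(\Theta_P-\Theta_M)\sqrt{a_E^2+a_M^2}},\qquad
C_P=\frac{(1+\alpha)\sqrt V}{(1+\alpha^2)\,a\,(\Theta_P-\Theta_M)} .
$$

*If the planet's orbital plane is known from other data, one may set $\Lambda=0$.*

*Derivation.* We bound $w$, $H_M$ and $H_P$ in eq. (8) in turn.

**The bound on $w$.** The Earth and Mars are close to a 2:1 commensurability, so the angle $\psi=2\lambda_M-\lambda_E$ must be treated as slow. The arguments in eq. (5) are then

$$0,\quad\psi,\quad D,\quad\psi+D,\quad\psi+2D,\quad\psi+3D,\quad2\psi+3D .$$

Only $\lambda_E=\psi+2D$ belongs to the second harmonic of $D$. By eq. (6), that harmonic of $g$ is

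$$\tfrac12a_E\,{\rm Re}\big[({\rm const}+iwt\bar Q)\,e^{i\lambda_E}\big].$$

Take the test function $\phi_M=t\,{\rm Re}(i\bar Qe^{i\lambda_E})/|Q|$. Then

$$
\langle\phi_Mg\rangle=\frac{a_E|Q|\,w\,T_M^2}{48},\qquad\langle\phi_M^2\rho^2\rangle=\frac{(a_E^2+a_M^2)\,T_M^2}{24}.
$$

The Cauchy–Schwarz inequality gives $|\langle\phi_Mg\rangle|\le\langle\phi_M^2\rho^2\rangle^{1/2}R_M$, so

$$
|w|\le\frac{4\sqrt6\,\sqrt{1+\alpha_M^{-2}}}{|Q|\,T_M}\,R_M . \tag{13}
$$

**The bound on $H_M$.** Average $g$ over a sub-arc of length $T_*$. This removes the term in $b_Me^{-i\psi}$ and leaves $(a_E^2+a_M^2)U_M$. The drift of the $\psi$ term contributes to eq. (8) only at order $e_Mw$. On the sub-arc the mean square of $\delta\rho$ is at most $R_M^2T_M/T_*$, so

$$
|U_M|\le\sqrt{\frac{T_M}{T_*}}\;\frac{R_M}{\sqrt{a_E^2+a_M^2}} . \tag{14}
$$

The rate $\sigma_M$ is the slope of the first harmonic, and is therefore $O(R_M/a_ET_M)$. Its contribution to $H_M$ is smaller than the bound (14) by a factor of order $1/n_MT_M$. Hence $H_M=\frac32U_M$ at our order.

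**The bound on $H_P$.** Count longitudes from the planet's position at mid-arc, so that $\lambda_P=\tau=nt$ with $|\tau|\le\theta$. Put $A=a(1+\alpha^2)U_P$ and $s=a\sigma_P/n$. Then

$$a(1+\alpha^2)H_P=\tfrac32A+s .$$

Varying eq. (5) gives $g/a=G_0+{\rm Re}(G_1e^{iD})+{\rm Re}(G_2e^{2iD})$, with

$$
\begin{aligned}
G_0&=A+{\rm Re}\big[(\tfrac32\bar b_E-\bar b_P)e^{i\tau}\big],\\
G_1/\alpha&=c_0+c_2e^{2i\tau}+is\tau+(\tfrac32\bar b_P-\bar b_E)e^{i\tau}-\tfrac12b_Pe^{-i\tau},\\
G_2&=-\tfrac12\bar b_Ee^{i\tau}.
\end{aligned}
$$

The complex constant $c_0$ collects the changes in radii, phase and inclination. The constant $c_2$ comes from the tilt alone. We allow both to be arbitrary.

Note that $s_k=\langle\cos k\tau\rangle$ and $t_k=\langle\tau\sin k\tau\rangle$. The function

$$\phi=i\tau-\Lambda(e^{2i\tau}-s_2)$$

is orthogonal to $1$ and to $e^{2i\tau}$. Direct integration gives

$$\langle|\phi|^2\rangle=\langle\bar\phi\,i\tau\rangle=v,\qquad\langle\bar\phi\,e^{\pm i\tau}\rangle=v\beta_\pm .$$

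If the plane is known, then $c_2=0$, and the choice $\Lambda=0$ suffices.

Define

$$x={\rm Re}\,b_E,\qquad q={\rm Re}\left(\tfrac32b_E-b_P\right),\qquad L=\frac{{\rm Re}\langle\bar\phi\,G_1\rangle}{\alpha v}.$$

Then $\langle G_0\rangle=A+qs_1$ and $L=s+\gamma\,{\rm Re}\,b_P-\beta_+x$. Substituting ${\rm Re}\,b_P=\frac32x-q$, we find

$$
\tfrac32A+s=\tfrac32\langle G_0\rangle+L+\left(\gamma-\tfrac32s_1\right)q-\left(\tfrac32\gamma-\beta_+\right)x . \tag{15}
$$

On the other hand, $\rho\le a(1+\alpha)$, and so

$$
\begin{aligned}
(1+\alpha)^2R_P^2&\ge\langle G_0^2\rangle+\tfrac12\langle|G_1|^2\rangle+\tfrac12\langle|G_2|^2\rangle\\
&\ge\langle G_0\rangle^2+v_cq^2+\tfrac12\alpha^2vL^2+\tfrac18x^2 .
\end{aligned} \tag{16}
$$

The last step uses that $v_c$ is the variance of $\cos\tau$, and that $\alpha^2vL^2\le\langle|G_1|^2\rangle$. Applying Cauchy–Schwarz to eqs. (15) and (16) gives

$$\left|\tfrac32A+s\right|\le(1+\alpha)\sqrt V\,R_P .$$

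Together with eqs. (8), (13) and (14), this is eq. (12). ∎

For Saturn take $a=9.537$ AU and the full Cassini arc, $T_P=13.2$ yr. Then

$$\theta=1.408,\quad v=0.376,\quad v_c=0.0656,\quad\beta_+=0.545,\quad\beta_-=-1.021,\quad V=504 .$$

With $\Theta_P-\Theta_M=1.383\times10^8$ s, $|Q|=6.70\times10^{10}$ m and $T_M=20$ yr, eq. (12) becomes

$$
\boxed{\ \frac{5\ {\rm Gpc}}{r_0}\le\frac{R_M}{2.6\ {\rm m}}+\frac{R_S}{9.8\ {\rm m}}\ } \tag{17}
$$

**Table 1.** Rms range signals, in metres, for $r_0=5$ Gpc. The lower bounds are $5\kappa_5/4C_P$, the least residual allowed by eq. (12) when the Mars term is negligible. The last column is the rms of the inclination effect, eq. (4) of [7].

| Planet | Arc (yr) | Lower bound, plane free | Lower bound, plane known | Fit of eq. (10) | Inclination effect |
|---|---|---|---|---|---|
| Saturn | 13.2 | 9.8 | 12.6 | 14.6 | 0.009 |
| Saturn | 10 | 5.7 | 9.6 | 11.1 | 0.007 |
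| Saturn | 5 | 1.4 | 4.8 | 5.5 | 0.003 |
| Jupiter | 9 | 6.3 | 6.3 | 9.1 | 0.002 |

For the Cassini arc the lower bound is within a factor 1.5 of the explicit fit, and is about a thousand times the inclination effect.

The origin of the signal is simple. The perihelion of Mars defines one frame which a Newtonian fit regards as non-rotating. Kepler's third law for Saturn defines another. Under eq. (1) the two turn relative to each other at the rate $5\kappa/4$. The Earth's motion converts this drift into an annual modulation of the range, of amplitude close to $\frac54\kappa a_Et$. That amplitude hardly depends on the planet's period, so a complete revolution is not needed.

### 2.5 Confrontation with data

The DE440 ephemeris [18] fits two decades of ranges to the NASA Mars orbiters to about 0.7 m, and the Cassini ranges to about 3 m. Suppose that the noise is uncorrelated with the signal and that the sampling is roughly uniform. These figures then bound $R_M$ and $R_S$, and the right side of eq. (17) is 0.58. If the rest of the force model is correct, $r_0\gtrsim9$ Gpc on either branch.

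This makes no use of the averaging of noise. Each quantity in eq. (8) was obtained as a linear functional of the ranges, so eq. (8) also defines an estimator $\hat\kappa$. For $N_j$ evenly spaced independent points with errors $\eta_j$, its standard deviation is at most

$$
\frac45\left(\frac{C_M^2\eta_M^2}{N_M}+\frac{C_P^2\eta_P^2}{N_P}\right)^{1/2}.
$$

One Mars point per month and 150 Cassini points give $0.03\,\kappa_5$.

The minor bodies matter more than the noise. Let $f(r)$ be any unmodelled radial acceleration. Put $\epsilon_j=f(a_j)a_j^2/2\mu$ and $F_j=(\alpha_j^2\epsilon_E+\epsilon_j)/(1+\alpha_j^2)$. Repeating the derivation of eq. (8) with the rates (2) shows that $f$ is read as

$$
\frac54\kappa_{\rm eff}=\frac{F_P-F_M}{\Theta_P-\Theta_M}+\frac{{\rm Re}\big[\bar Q\,(3\dot\varpi_Mp_M-2\dot\varpi_Ep_E)\big]}{|Q|^2}. \tag{18}
$$

Inside a ring of mass $m$ and radius $r_K$,

$$f=\frac{Gm\,r}{2r_K^3}\left(1+\frac{9r^2}{8r_K^2}+\frac{75r^4}{64r_K^4}+\dots\right).$$

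For $P$ = Saturn and a Kuiper ring at 44 AU, eq. (18) gives $\frac54\kappa_{\rm eff}=2.24\times10^{-11}(m/M_\odot)\ {\rm s^{-1}}$. The DGP signal for $r_0=5$ Gpc is thus equivalent to $0.018\,M_\oplus$. For an asteroid ring at 2.8 AU the equivalent mass is $2\times10^{-5}M_\oplus$, five per cent of the main belt [19].

This equivalence allows a check against a published fit. Pitjeva and Pitjev [20] removed the whole Kuiper belt, $0.0197\,M_\oplus$, from their model and refitted it. The residuals of ten years of Cassini ranges rose from 20.17 m to 22.73 m, which is 10.5 m in quadrature. Treating the belt as one ring, the second row of Table 1 predicts 6 to 12 m, or 10 to 12 m if the plane is fixed.

With errors $\delta m_K$ and $\delta m_A$ in the two ring masses, the limit becomes

$$
\frac{5\ {\rm Gpc}}{r_0}\lesssim0.58+\frac{|\delta m_K|}{0.018\,M_\oplus}+\frac{|\delta m_A|}{2\times10^{-5}M_\oplus}. \tag{19}
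$$

Recent dynamical estimates of the Kuiper ring are $0.011$, $0.031$ and $0.061\,M_\oplus$ [20, 21, 22]. Allow $|\delta m_K|=0.06\,M_\oplus$, which exceeds their whole spread, and a five per cent error in the main belt. Equation (19) still gives

$$r_0\gtrsim1\ {\rm Gpc},$$

about eight times the limit of [7]. This figure is conditional on those allowances and on describing the belts as rings. It does not replace a global fit which includes eq. (1).

### 2.6 The role of Juno and of future missions

Equation (8) gives the same $\kappa$ for every outer planet, whereas the effect of a distant ring increases outwards. Evaluate eq. (18) for Jupiter and for Saturn. The ratio of the two values of $\kappa_{\rm eff}$ is 0.48 for $r_K=30$ AU, 0.50 for 44 AU, and tends to 0.52 for a very distant ring.

The combination $2\hat\kappa_J-\hat\kappa_S$ therefore retains the DGP effect with unit weight. At our order it cancels any axisymmetric ecliptic belt beyond Neptune to within four per cent of that belt's effect on $\hat\kappa_S$. No knowledge of the belt's mass or radial profile is needed.

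By Table 1, nine years at Jupiter contain an irreducible signal of 6 m. The Juno ranges used in [21] are accurate to about 14 m. Ranges to Jupiter at the level of a few metres would remove the largest term in eq. (19).

## 3 Conclusions

We have determined what interplanetary ranging can see of the DGP force once the orbits and the solar mass are refitted. The force changes the mean longitudes and the perihelia at different rates, and the measurable quantity is their difference, $5c/8r_0$. It does not require inclined orbits: for incommensurable mean motions, the signal vanishes only when both orbits are circular and coplanar.

For $r_0=5$ Gpc, Mars alone retains a signal of at most 0.24 m at leading order. Once Mars is fitted that well, about ten metres must remain in the Cassini ranges. Saturn thus carries by far the larger signal, contrary to the expectation of [6], and this signal is three orders of magnitude above the effect considered in [7].

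Existing residuals already correspond to $r_0$ between about 1 and 9 Gpc, depending on how well the minor bodies are modelled. They do not yet exclude $r_0=5$ Gpc independently of the Kuiper belt. A joint fit of Mars, Jupiter and Saturn, with eq. (1) in the equations of motion, is the way to separate the two.
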